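\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}{Example}

\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Transcendence measures for a devil's staircase\\
and the Sprind\v{z}uk order of self-Sturmian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an irrational $\alpha>0$, let $\Delta(\alpha)$ be the base in which
the expansion of $1$ is the upper mechanical word of slope $\alpha$. We
prove a transcendence measure for every $\Delta(\alpha)$, with the best
possible exponent of the degree. It follows that the order of
$\Delta(\alpha)$ in Sprind\v{z}uk's classification is exactly
$\mu(\alpha)-1$, where $\mu$ is the irrationality exponent. The method
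also applies to expansions generated by two-letter substitutions. At the
Komornik--Loreti constant, a nonzero integer polynomial of degree $d\geq2$
and bounded height has modulus at least $\exp(-Cd\log^2d)$, which is
optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}

Let $\alpha>0$ be irrational. The upper mechanical word of slope $\alpha$
is the sequence
\begin{equation}\label{digits}
t_i=\lceil i\alpha\rceil-\lceil(i-1)\alpha\rceil,\qquad i\geq1.
\end{equation}
It is a Sturmian word, and it codes an orbit of the rotation by $\alpha$.
For $\beta>1$, put $T_\beta(x)=\beta x \bmod 1$. The
\textit{$\beta$-expansion of $1$} is
$d_\beta(1)=(\lfloor\beta T_\beta^{i-1}(1)\rfloor)_{i\geq1}$. Chi and Kwon
\cite{CK} showed that (\ref{digits}) equals $d_\beta(1)$ for exactly one
$\beta$, and that this \textit{self-Sturmian number} is transcendental.
We denote it by $\Delta(\alpha)$.

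These numbers lie in Blanchard's class $C_3$ \cite{Bl}, which consists of
the $\beta$ such that $d_\beta(1)$ is not eventually periodic and has
bounded runs of zeros. Another member is the Komornik--Loreti constant
$1.787\ldots$ \cite{KL}, whose transcendence is due to Allouche and Cosnard
\cite{AC}. Kwon \cite{Kw} extended $\Delta$ to a strictly increasing
function on $[0,\infty)$ with a jump at each positive rational. He found
that its differentiability at $\alpha$ depends on the rational
approximations to $\alpha$. Here we study the Diophantine properties of
the \textit{values} of $\Delta$.

The number $1/\Delta(\alpha)$ is a zero of $1-\sum t_ix^i$. Much is known
about the values of such series at a fixed algebraic point, both from
Mahler's method \cite{Ma,LP,BL,AF} and from the Subspace Theorem
\cite{AB,Ng,SS}. Results of this kind can show that a zero is
transcendental. To measure its transcendence one must let the algebraic
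point vary, and control the dependence on its degree and height. For
solutions of a Mahler equation in one variable, transcendental points were
studied by Amou \cite{Am1} and Zorin \cite{Zo} with a view to algebraic
independence. A general Sturmian series satisfies no such equation.

We are mainly concerned with polynomials of large degree. Let $w_d(\beta,H)$
be the least nonzero value of $|P(\beta)|$, where $P\in\mathbb{Z}[x]$ has
degree at most $d$ and height at most $H$. The \textit{Sprind\v{z}uk order}
\cite{Sp} of a transcendental number $\beta$ is
$$\widetilde w(\beta)=\sup_{H}\ \limsup_{d\to\infty}
\frac{\log^+\log(1/w_d(\beta,H))}{\log d}.$$
The box principle gives $\widetilde w(\beta)\geq1$, and equality holds
almost everywhere. See \cite[\S8.1]{Bu} and \cite{Am2} for metrical results
and constructions. Lower bounds for $w_d(\beta,H)$ with $H$ fixed are also
the separation conditions that arise for self-similar measures
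\cite{Ho,BV}. For classical constants the known bounds are far from the
generic one. For $\pi$, Fel'dman's measure gives
$\exp(-Cd^2\log^2d)$; see \cite{Wa}. We know of no previously studied
constant whose order had been shown to be $1$.

Our main result is Theorem \ref{main}. Let $Q_\alpha(x)$ be the least
denominator of a convergent of $\alpha$ that exceeds $x$. Then every
nonzero $P\in\mathbb{Z}[x]$ of degree at most $d$ and height at most $H$
satisfies
$$\log|P(\Delta(\alpha))|\geq
-C\Bigl(d(\log 3dH)^c+Q_\alpha\bigl(Cd(\log 3d)^c\bigr)\Bigr)\log 3H,$$
where $c$ is absolute and $C$ depends only on $\alpha$. No condition is
imposed on the irrational $\alpha$. This has the following consequences:
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item $\widetilde w(\Delta(\alpha))=\mu(\alpha)-1$, where $\mu(\alpha)$ is
the irrationality exponent of $\alpha$;
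\item $\Delta(\alpha)$ has finite transcendence type if and only if
$\alpha$ is not a Liouville number;
\item $\Delta(\alpha)$ and $\Delta(\alpha')$ are algebraically independent
if exactly one of the irrationals $\alpha,\alpha'$ is a Liouville number;
\item $\Delta(\alpha)$ always has irrationality base $1$.
\end{enumerate}
We also prove that $\widetilde w(\beta)=1$ whenever $d_\beta(1)$ is
aperiodic and is generated by a primitive substitution on two letters. For
the Komornik--Loreti constant we obtain a sharper bound.

We use Mahler's method in two variables, which Loxton and van der Poorten
\cite{LP} adapted to arbitrary slopes. The usual non-vanishing argument
considers infinitely many scales. We need one that works at a single scale,
only slightly larger than $d$. It rests on a zero estimate with polynomial
bounds, whose hypothesis is purely combinatorial
(Proposition \ref{zero}). The exponent $c$ that we obtain is large, and we
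have not tried to reduce it. Our dependence on $H$ is too weak to decide
whether $\Delta(\alpha)$ can be a Liouville number.

\section{Branching words and a zero estimate}

To a word $v=v_1v_2\cdots$ over $\{1,2\}$ we attach the series
$$F_v(z_1,z_2)=\sum_{j\geq0,\ v_{j+1}=1}z_{v_1}z_{v_2}\cdots z_{v_j}.$$
It has at most one monomial of each total degree. By a theorem of Fatou, a
power series in one variable with bounded integer coefficients is rational
or transcendental. In this section we prove a quantitative statement of
that kind for $F_v$.

\begin{defn}
The word $v$ is \textit{$(K,R)$-branching} if for every integer $J$ with
$1\leq J\leq R$ there is a word $u$ of length $J$ such that each of $u1$
and $u2$ occurs at least $J+1$ times in the prefix of $v$ of length
$K(J+1)^2$.
\end{defn}

The first lemma is classical (see \cite{Co}). We include a proof to record
the bounds. Put $\partial=s\,d/ds$.

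\begin{lem}\label{ode}
Let the Puiseux series $\varphi(s)$ be a root of a nonzero
$Q\in\mathbb{C}[s,y]$ of total degree at most $\delta$, and put
$N=4\delta^2$. Then there are polynomials $p_0,\ldots,p_N$ of degree at
most $N$, with $p_0\neq0$, such that
$\sum_{i=0}^Ns^ip_i(\partial)\varphi=0$.
\end{lem}

\begin{proof}
We may assume that $Q$ is irreducible, so that $Q_y(s,\varphi)\neq0$. Since
$\partial\varphi=-sQ_s/Q_y$, induction shows that
$Q_y^{2j}\partial^j\varphi$ is a polynomial in $s,\varphi$ of total degree
at most $2j(\delta-1)+1$. Hence the $(N+1)^2$ series
$$Q_y^{2N}s^i\partial^j\varphi,\qquad 0\leq i,j\leq N,$$
are polynomials in $s,\varphi$ of total degree less than $2N\delta$. Modulo
$Q$, such polynomials form a space of dimension at most
$2N\delta^2<(N+1)^2$. So there is a nontrivial linear relation. Dividing it
by a power of $s$ makes $p_0\neq0$.
\end{proof}

\begin{prop}\label{zero}
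Let $k_1,k_2\leq\kappa$ be positive integers, let $c_1,c_2$ be nonzero
complex numbers, and put $f(s)=F_v(c_1s^{k_1},c_2s^{k_2})$. If $v$ is
$(K,4\delta^2)$-branching, then every nonzero $Q\in\mathbb{C}[s,y]$ of
total degree at most $\delta$ satisfies
$$\ord_{s=0}Q(s,f(s))\leq26\kappa K\delta^5.$$
\end{prop}

\begin{proof}
Put $N=4\delta^2$ and $B=\kappa K(N+1)^2\leq25\kappa K\delta^4$. Write
$Q=Q_0(s)\prod_\varphi(y-\varphi)$ over the field of Puiseux series. It
suffices to show that $\ord(f-\varphi)\leq B$ for each root $\varphi$,
since then $\ord Q(s,f)\leq\delta+\delta B$.

Suppose that $\ord(f-\varphi)>B$, and write $f=\sum f_hs^h$. By Lemma
\ref{ode},
\begin{equation}\label{rec}
\sum_{i=0}^Np_i(h-i)f_{h-i}=0\qquad\text{for all integers }h\leq B.
\end{equation}
Let $u$ be the word of length $N$ given by the branching property. Consider
an occurrence $ua=v_{j-N+1}\cdots v_jv_{j+1}$ with $j<K(N+1)^2$, and put
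$$h=k_{v_1}+\cdots+k_{v_j}\leq B,\qquad\omega=c_{v_1}\cdots c_{v_j}\neq0.$$
Then $f_h=\omega$ if $a=1$, and $f_h=0$ if $a=2$. Since $k_1,k_2\geq1$, the
terms of $f$ of degrees $h-N,\ldots,h-1$ all come from letters of this
occurrence of $u$. Therefore $f_{h-i}=\omega g_i$ for $1\leq i\leq N$,
where $g_i$ depends neither on the occurrence nor on $a$.

Put $G(X)=\sum_{i=1}^Ng_ip_i(X-i)$. Different occurrences give different
values of $h$. By (\ref{rec}), the occurrences of $u2$ give $N+1$ zeros of
$G$, so $G=0$. The occurrences of $u1$ then give $N+1$ zeros of $p_0$. This
is a contradiction.
\end{proof}

\section{Approximation of a base by algebraic numbers}

For a polynomial $P$, let $H(P)$ be the maximum and $\|P\|$ the sum of the
moduli of its coefficients. For an algebraic $\gamma$, let $M(\gamma)$ be
the Mahler measure of its minimal polynomial over $\mathbb{Z}$. Recall that
$M(1/\gamma)=M(\gamma)$, and that $M(\gamma)\leq\|P\|$ if $\gamma$ is a
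root of a nonzero $P\in\mathbb{Z}[x]$. We use three standard facts
\cite{BG}.
\begin{itemize}
\item \textit{Liouville's inequality.} If $\eta$ has degree at most $d$,
$G\in\mathbb{Z}[x]$ and $G(\eta)\neq0$, then
$\log|G(\eta)|\geq-(\deg G)\log M(\eta)-d\log\|G\|$.
\item \textit{Siegel's lemma.} A system of at most $N/2$ homogeneous linear
equations in $N$ unknowns, with integer coefficients bounded by $B\geq1$,
has a nonzero integer solution bounded by $NB$.
\item \textit{Gelfond's inequality.} We have
$H(P_1)H(P_2)\leq e^rH(P_1P_2)$, where $r$ is the sum of the partial
degrees of $P_1P_2$.
\end{itemize}

\begin{defn}
Let $n,K$ be positive integers. An \textit{$(n,K)$-factorization} of
$d_\beta(1)$ is an expression
$$d_\beta(1)=U_0U_{v_1}U_{v_2}U_{v_3}\cdots,$$
where the finite words $U_0,U_1,U_2$ have lengths $\ell_0\leq Kn$ and
$n\leq\ell_1,\ell_2\leq Kn$, and $v$ is $(K,K^{93})$-branching.
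\end{defn}

The next proposition is the central step of the paper.

\begin{prop}\label{key}
For each $\beta\in C_3$ there is $K_0$ with the following property. Let
$K\geq K_0$, $d\geq1$ and $dK^{400}\leq n\leq e^K$, and suppose that
$d_\beta(1)$ has an $(n,K)$-factorization. Then every algebraic $\gamma$ of
degree at most $d$ with $\log M(\gamma)\leq K$ satisfies
$$|\beta-\gamma|\geq\exp(-nK^{300}).$$
\end{prop}

\begin{proof}
Suppose not. All inequalities below hold once $K$ is large in terms of
$\beta$. Put $\xi=1/\beta$, $\eta=1/\gamma$ and $|\eta|=e^{-\lambda}$. Then
$$|\xi-\eta|<\exp(-nK^{300}),\qquad
\tfrac12\log\beta\leq\lambda\leq2\log\beta.$$
We write $F=F_v$ and $\ell=(\ell_1,\ell_2)$.

\medskip
\textit{Step 1. A relation at $\xi$.} For a finite word $U=u_1\cdots u_r$,
put $[U](x)=\sum u_ix^i$. Define $F^*$ like $F$, but with the condition
$v_{j+1}=2$. Telescoping gives $(1-z_1)F+(1-z_2)F^*=1$. The factorization
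gives
$$1=[U_0](\xi)+\xi^{\ell_0}\bigl([U_1](\xi)F+[U_2](\xi)F^*\bigr),$$
where $F,F^*$ are evaluated at $(\xi^{\ell_1},\xi^{\ell_2})$. Eliminating
$F^*$, we get
\begin{equation}\label{relation}
W(\xi)F(\xi^{\ell_1},\xi^{\ell_2})=V(\xi),
\end{equation}
where
$$V=(1-[U_0])(1-x^{\ell_2})-x^{\ell_0}[U_2],\qquad
W=x^{\ell_0}\bigl([U_1U_2]-[U_2U_1]\bigr).$$
These integer polynomials have degree at most $3Kn$, and
$\|V\|,\|W\|\leq5\beta Kn\leq e^{2K}$.

We need a lower bound for $|W(\xi)|$. Since $d_\beta(1)$ is not eventually
periodic, $U_1U_2\neq U_2U_1$, and both $12$ and $21$ occur in $v$. Let
$Z'<Z$ be the words $U_1U_2$ and $U_2U_1$ in lexicographic order, and let
$r=\ell_1+\ell_2$. Suppose that $Z'$ occurs in $d_\beta(1)$ just after
position $k$, and that $Z,Z'$ first differ at their $i$th letters. Since
$T_\beta^{k+i}(1)<1$, we have
$$[Z'](\xi)+\xi^rT_\beta^{k+r}(1)=T_\beta^k(1)<[Z](\xi).$$
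If $g$ bounds the runs of zeros in $d_\beta(1)$, then
$T_\beta^{k+r}(1)\geq\xi^{g+1}$. So $|W(\xi)|\geq\xi^{3Kn+g+1}$. The
coefficients of $W$ are bounded by $\beta$, and it follows that
\begin{equation}\label{W}
\exp(-nK^2)\leq|W(\eta)|\leq e^{2K}.
\end{equation}

\medskip
\textit{Step 2. The auxiliary series.} Put $D=K^7$ and $S=K^{10}$. The
coefficients of $F^j$ in total degree $k$ have sum at most $2^{k+j}$. We
seek a nonzero $P_0\in\mathbb{Z}[z_1,z_2,y]$, of degree less than $D$ in
each variable, such that $P_0(z_1,z_2,F)$ has no term of total degree less
than $S$. There are $K^{21}$ unknowns and at most $K^{20}$ equations.
Siegel's lemma gives a solution with $H(P_0)\leq D^32^{S+D}$.

Regard $P_0$ as a polynomial in $y$, divide it by the greatest common
divisor of its coefficients in $\mathbb{Z}[z_1,z_2]$, and call the result
$P$. This lowers the order of vanishing by at most $2D$, and Gelfond's
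inequality gives $\|P\|\leq e^S$. Write
$$E(z_1,z_2)=P(z_1,z_2,F)=\sum_\nu e_\nu z_1^{\nu_1}z_2^{\nu_2},\qquad
|\nu|=\nu_1+\nu_2.$$
The integers $e_\nu$ vanish for $|\nu|<S/2$. For $k\geq S/2$ we have
$e^S2^{k+D}\leq e^{5k}$. Hence, for all $k\geq1$,
\begin{equation}\label{tail}
\sum_{|\nu|=k}|e_\nu|\leq e^{5k},\qquad
\sum_{|\nu|\geq k}|e_\nu\eta^{\nu\cdot\ell}|\leq e^{-\lambda nk/2}.
\end{equation}
In particular the number $\mathcal{E}=E(\eta^{\ell_1},\eta^{\ell_2})$
satisfies
\begin{equation}\label{upper}
|\mathcal{E}|\leq\exp(-\lambda nK^{10}/4).
\end{equation}

The coefficients of $P$ as a polynomial in $y$ have only finitely many
common zeros in $\mathbb{C}^2$. So $P(c_1s^{k_1},c_2s^{k_2},y)$ is a nonzero
polynomial whenever $c_1c_2\neq0$ and $k_1,k_2\geq1$. If
$k_1,k_2\leq\kappa\leq K^{39}$, then Proposition \ref{zero} applies with
$\delta=3\kappa D$, because $4\delta^2\leq K^{93}$. It gives
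\begin{equation}\label{order}
\ord_{s=0}E(c_1s^{k_1},c_2s^{k_2})\leq\kappa^6K^{37}.
\end{equation}

\medskip
\textit{Step 3. The lower bound.} We claim that
\begin{equation}\label{lower}
|\mathcal{E}|\geq\exp(-nK^{273}).
\end{equation}

Suppose first that $|\rho\cdot\ell|\geq K^{40}$ for every nonzero
$\rho\in\mathbb{Z}^2$ with $|\rho_1|,|\rho_2|\leq K^{39}$. By (\ref{order})
with $\kappa=1$, some $e_\nu$ with $|\nu|\leq K^{37}$ is nonzero. Choose
$\nu^*$ with $e_{\nu^*}\neq0$ and $\nu^*\cdot\ell$ minimal. Then
$\nu^*\cdot\ell\leq nK^{38}$, and so $|\nu^*|\leq K^{38}$. By (\ref{tail}),
the other terms of $\mathcal{E}$ with $|\nu|\leq K^{39}$ contribute at most
$$2\exp(5K^{39}-\lambda K^{40})\,|\eta|^{\nu^*\cdot\ell},$$
and those with $|\nu|>K^{39}$ contribute at most $\exp(-\lambda nK^{39}/2)$.
Thus $|\mathcal{E}|\geq\frac12|\eta|^{\nu^*\cdot\ell}$, and (\ref{lower})
follows.

Otherwise, since $n>K^{40}$, there are positive integers
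$k_1,k_2\leq K^{39}$ with $|k_2\ell_1-k_1\ell_2|<K^{40}$. The exponents
$\nu\cdot\ell$ now form clusters, which we separate in the spirit of
Lenstra's gap principle \cite{Le}. Put $\sigma=\ell_2/k_2$, so that
$dK^{361}\leq\sigma\leq Kn$. For $h\geq1$ put
$$E_h(x)=\sum_{k_1\nu_1+k_2\nu_2=h}e_\nu x^{\nu\cdot\ell}.$$
Then $\|E_h\|\leq e^{6h}$, and every exponent in $E_h$ satisfies
$$|\nu\cdot\ell-\sigma h|=\frac{\nu_1}{k_2}|k_2\ell_1-k_1\ell_2|
\leq hK^{40}.$$
We have
$E(\eta^{\ell_1}s^{k_1},\eta^{\ell_2}s^{k_2})=\sum_hE_h(\eta)s^h$. By
(\ref{order}) there is a least $h_0$ with $E_{h_0}(\eta)\neq0$, and
$h_0\leq K^{271}$. Write $E_{h_0}=x^aG(x)$ with $G\in\mathbb{Z}[x]$,
$a\leq\sigma h_0+K^{311}$ and $\deg G\leq2K^{311}$. Liouville's inequality
for $G$ gives
$$|E_{h_0}(\eta)|\geq\exp(-\lambda\sigma h_0-dK^{313}).$$
On the other hand,
$$\sum_{h>h_0}|E_h(\eta)|\leq\sum_{h>h_0}e^{h(K^{41}-\lambda\sigma)}
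\leq\exp(-\lambda\sigma h_0-\lambda\sigma+K^{313}).$$
Since $\lambda\sigma\geq3dK^{313}$, we get
$|\mathcal{E}|\geq\frac12|E_{h_0}(\eta)|$. As $\sigma h_0\leq nK^{272}$,
this proves (\ref{lower}).

\medskip
\textit{Step 4. The contradiction.} The integer polynomial
$$R(x)=W(x)^DP\bigl(x^{\ell_1},x^{\ell_2},V(x)/W(x)\bigr)$$
has degree at most $5nK^8$, and $\|R\|\leq\exp(2K^{10})$. The function
$$\Phi(x)=R(x)-W(x)^DE(x^{\ell_1},x^{\ell_2})$$
is holomorphic in the unit disc, and $\Phi(\xi)=0$ by (\ref{relation}). For
$|x|\leq\beta^{-1/4}$ we have $|F(x^{\ell_1},x^{\ell_2})|\leq2$, and hence
$|\Phi(x)|\leq\exp(3K^{10})$. Cauchy's estimate for $\Phi'$ on
$|x|\leq\beta^{-1/2}$ now gives $|\Phi(\eta)|\leq\exp(-nK^{299})$. Since
$R(\eta)=W(\eta)^D\mathcal{E}+\Phi(\eta)$, it follows from (\ref{W}),
(\ref{upper}) and (\ref{lower}) that
$$0<|R(\eta)|\leq\exp(-\lambda nK^{10}/5).$$
But Liouville's inequality gives
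$\log|R(\eta)|\geq-5nK^9-2dK^{10}\geq-6nK^9$. This is impossible for large
$K$.
\end{proof}

The following lemma passes from algebraic numbers to polynomials. From now
on, $d$ and $H$ are positive integers, and the constant $C$ may change from
line to line.

\begin{lem}\label{roots}
Let $\beta>1$ and $B\geq0$. Let $P\in\mathbb{Z}[x]$ be nonzero, of degree at
most $d$ and height at most $H$. If $|\beta-\gamma|\geq e^{-B}$ for every
root $\gamma$ of $P$, then
$$\log|P(\beta)|\geq-C(d+B\log3H),$$
where $C$ depends only on $\beta$.
\end{lem}

\begin{proof}
The polynomial $x^{\deg P}P(1/x)$ has modulus at least $1$ at $0$, and at
most $H/(1-\beta^{-1/4})$ on $|x|=\beta^{-1/4}$. By Jensen's formula, $P$
has at most $C\log3H$ roots with $|\gamma|\geq\beta^{1/2}$, counted with
multiplicity. The other roots are at distance at least $\beta-\beta^{1/2}$
from $\beta$.
\end{proof}

A word is \textit{$A$-linearly recurrent} if, for every $J$, each of its
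factors of length $J$ occurs in each of its factors of length $AJ$.

\begin{thm}\label{twoblock}
Suppose that $d_\beta(1)$ is not eventually periodic. Suppose also that
there is an integer $A$ such that, for every $n\geq1$, one can write
$d_\beta(1)=U_0U_{v_1}U_{v_2}\cdots$ with $|U_0|\leq An$,
$n\leq|U_1|,|U_2|\leq An$, and $v$ an $A$-linearly recurrent word over
$\{1,2\}$. Then every nonzero $P\in\mathbb{Z}[x]$ of degree at most $d$ and
height at most $H$ satisfies
$$\log|P(\beta)|\geq-Cd(\log3dH)^{701},$$
where $C$ depends only on $\beta$. In particular $\widetilde w(\beta)=1$.
\end{thm}

\begin{proof}
Both letters occur in $v$ with bounded gaps, and $U_1U_2$ contains a
nonzero digit. So $\beta\in C_3$. Since $v$ is not eventually periodic, for
every $J$ it has a factor $u$ of length $J$ such that $u1$ and $u2$ are
both factors. Each of them occurs in every factor of length $A(J+1)$. Hence
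$v$ is $(K,R)$-branching for all $K\geq A$ and all $R$.

Take $K=\lceil C_0\log3dH\rceil$ with $C_0$ large, and $n=dK^{400}$.
Proposition \ref{key} applies to every root of $P$. Now use Lemma
\ref{roots} with $B=dK^{700}$.
\end{proof}

\section{Transcendence measures for the devil's staircase}

Fix an irrational $\alpha=[a_0;a_1,a_2,\ldots]>0$ with convergents
$p_j/q_j$. Put $b=\lceil\alpha\rceil$, $\beta=\Delta(\alpha)$ and
$\xi=1/\beta$. In this section constants depend only on $\alpha$. At scales
where the partial quotients are small we shall apply Proposition \ref{key}.
Near a large partial quotient we use instead the polynomial that comes from
the neighbouring jump of the staircase.

\begin{lem}\label{jump}
For each $j\geq1$ there is $G_j\in\mathbb{Z}[x]$, of degree at most $q_j+1$
and height at most $b+1$, such that
$$C^{-1}\xi^{q_j+q_{j+1}}\leq|G_j(\xi)|\leq C\xi^{q_j+q_{j+1}}.$$
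\end{lem}

\begin{proof}
For $i\geq1$, put $r_i=\lceil ip_j/q_j\rceil$ if $p_j/q_j>\alpha$, and
$r_i=\lfloor ip_j/q_j\rfloor+1$ otherwise. Define
$$G_j(x)=(1-x^{q_j})\Bigl(1-(1-x)\sum_{i\geq1}r_ix^i\Bigr).$$
We have $r_1=b$. For $i\geq2$, the differences $r_i-r_{i-1}$ lie in $[0,b]$
and have period $q_j$. This gives the bounds for the degree and the height.
By (\ref{digits}), $1=(1-\xi)\sum\lceil i\alpha\rceil\xi^i$, and therefore
$$G_j(\xi)=(1-\xi^{q_j})(1-\xi)\sum_{i\geq1}(\lceil i\alpha\rceil-r_i)\xi^i.$$
The nonzero terms of this sum have the same sign. Moreover
$|\lceil i\alpha\rceil-r_i|$ is the number of integers $k$ such that $k/i$
lies strictly between $p_j/q_j$ and $\alpha$. This number is zero for
$i<q_j+q_{j+1}$, because $p_j/q_j$ and $p_{j+1}/q_{j+1}$ are Farey
neighbours enclosing $\alpha$. It is positive for $i=q_j+q_{j+1}$, because
their mediant lies between $p_j/q_j$ and $\alpha$. It is always at most
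$1+i/q_{j+1}$. Both inequalities follow.
\end{proof}

\begin{lem}\label{standard}
Let $A,N\geq2$ and $K\geq(A+1)^4$ be integers. Suppose that
$a_{j+1}\leq A$ for every $j\geq0$ with $q_{j+1}\geq N$ and
$q_j\leq NK^{100}$. Then $d_\beta(1)$ has an $(n,K)$-factorization with
$N\leq n\leq KN$.
\end{lem}

\begin{proof}
Over the alphabet $\{b-1,b\}$, define the standard words by
$$s_0=(b-1),\qquad s_1=s_0^{a_1-1}b,\qquad s_{j+1}=s_j^{a_{j+1}}s_{j-1}.$$
Then $|s_j|=q_j$, and $d_\beta(1)$ is the letter $b$ followed by $\lim s_j$;
see \cite[Chapter 2]{Lo}. Let $k$ be the least index with $q_{k-1}\geq N$,
and put $n=q_{k-1}$. The hypothesis for $j=k-2$ and $j=k-1$ gives
$n\leq(A+1)N$ and $q_k\leq(A+1)n\leq KN$.

Take $U_0=b$, $U_1=s_k$ and $U_2=s_{k-1}$. The corresponding word $v$ is the
limit of the words
$$S_{-1}=2,\qquad S_0=1,\qquad S_{i+1}=S_i^{a_{k+i+1}}S_{i-1}.$$
It remains to check that $v$ is $(K,K^{93})$-branching. Since
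$q_{k+i}\leq|S_i|KN$, the hypothesis gives $|S_{i+1}|\leq(A+1)|S_i|$
whenever $i\geq0$ and $|S_i|\leq K^{99}$.

Let $1\leq J\leq K^{93}$, and let $i\geq1$ be least with $|S_i|>J$. Then
$|S_{i+3}|\leq(A+1)^4J\leq KJ$. By induction on $i$, the words $S_iS_{i-1}$
and $S_{i-1}S_i$ agree except that one ends in $12$ and the other in $21$.
Their longest common prefix has length at least $J$. Let $u$ be its suffix
of length $J$. Both $u1$ and $u2$ occur in $S_iS_{i-1}S_i$, which is a
suffix of $S_{i+2}$. Finally, $v$ is a concatenation of copies of $S_{i+2}$
and $S_{i+3}$, and each of these contains $S_{i+2}$. So $u1$ and $u2$ occur
at least $J+1$ times in the prefix of length $(J+1)KJ$.
\end{proof}

Recall that $Q_\alpha(x)$ is the least $q_j$ exceeding $x$.

\begin{thm}\label{main}
Let $c=10^4$. For every irrational $\alpha>0$ there is a constant $C$ such
that every nonzero $P\in\mathbb{Z}[x]$ of degree at most $d$ and height at
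most $H$ satisfies
$$\log|P(\Delta(\alpha))|\geq
-C\Bigl(d(\log 3dH)^c+Q_\alpha\bigl(Cd(\log 3d)^c\bigr)\Bigr)\log 3H.$$
\end{thm}

\begin{proof}
Let $\gamma$ be a root of $P$, and put
$m=\max\{\log M(\gamma),\log3d\}\leq\log3dH$. By Lemma \ref{roots} it
suffices to show that
\begin{equation}\label{goal}
\log|\beta-\gamma|\geq
-C\Bigl(dm^c+Q_\alpha\bigl(Cd(\log3d)^c\bigr)\Bigr).
\end{equation}
We may assume that $|\gamma|\geq\beta^{1/2}$. Put $\eta=1/\gamma$ and
$$t=\lceil C_0m\rceil,\qquad A=t^2,\qquad K=t^9,\qquad N=dK^{400},$$
where $C_0$ is large in terms of $\alpha$. Then
$NK^{100}=dt^{4500}\leq e^t$.

If the hypothesis of Lemma \ref{standard} holds, then Proposition \ref{key}
gives $\log|\beta-\gamma|\geq-dK^{701}=-dt^{6309}$, and (\ref{goal})
follows.

Otherwise there is an index $j$ with
$$q_j\leq dt^{4500},\qquad q_{j+1}\geq N,\qquad q_{j+1}>t^2q_j.$$
We have $j\geq1$, because $N>q_1$. The derivative of $G_j$ is bounded on
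$|x|\leq\beta^{-1/2}$ independently of $j$. Hence
\begin{equation}\label{mean}
|\beta-\gamma|\geq|\xi-\eta|\geq C^{-1}|G_j(\xi)-G_j(\eta)|.
\end{equation}

Suppose that $G_j(\eta)\neq0$. Liouville's inequality gives
$|G_j(\eta)|\geq e^{-B}$ with $B=2t(q_j+d)$. Since $B\leq4q_{j+1}/t$, Lemma
\ref{jump} gives $|G_j(\xi)|\leq\frac12e^{-B}$. As $B\leq4dt^{4501}$,
inequality (\ref{goal}) follows from (\ref{mean}).

Suppose finally that $G_j(\eta)=0$. Then (\ref{mean}) and Lemma \ref{jump}
give $\log|\beta-\gamma|\geq-Cq_{j+1}$. In this case
$M(\gamma)\leq\|G_j\|\leq(b+1)(q_j+2)$, and so
$$m\leq C+\log3d+4500\log m.$$
This forces $m\leq C\log3d$. Thus $q_j\leq Cd(\log3d)^c$, which implies
$q_{j+1}\leq Q_\alpha(Cd(\log3d)^c)$. Again (\ref{goal}) holds.
\end{proof}

The term involving $Q_\alpha$ cannot be omitted, as the next proof shows.

\begin{coro}\label{sprindzuk}
For every irrational $\alpha>0$ we have
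$\widetilde w(\Delta(\alpha))=\mu(\alpha)-1$.
\end{coro}

\begin{proof}
Recall that $\mu(\alpha)-1=\limsup\log q_{j+1}/\log q_j\geq1$. If this is
finite, then $Q_\alpha(x)=O(x^{\mu(\alpha)-1+\varepsilon})$ for each
$\varepsilon>0$, and Theorem \ref{main} gives
$\widetilde w(\beta)\leq\mu(\alpha)-1$. Conversely, the polynomial
$P_j(x)=x^{q_j+1}G_j(1/x)$ has degree at most $q_j+1$ and height at most
$b+1$. By Lemma \ref{jump}, $0<|P_j(\beta)|\leq C\beta^{-q_{j+1}}$. So
$\widetilde w(\beta)\geq\mu(\alpha)-1$.
\end{proof}

A number $\beta$ has \textit{finite transcendence type} if there are $C$ and
$\tau$ such that $\log|P(\beta)|\geq-C(d+\log H)^\tau$ for every nonzero
$P\in\mathbb{Z}[x]$ of degree at most $d$ and height at most $H$.

\begin{coro}
Let $\alpha,\alpha'>0$ be irrational.
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\begin{enumerate}
\item $\Delta(\alpha)$ has finite transcendence type if and only if
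$\alpha$ is not a Liouville number.
\item If $\alpha'$ is a Liouville number and $\alpha$ is not, then
$\Delta(\alpha)$ and $\Delta(\alpha')$ are algebraically independent.
\item For all integers $p$ and $q\geq1$ we have
$|\Delta(\alpha)-p/q|\geq\exp(-C(\log3q)^{c+1})$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (a) follows from Theorem \ref{main} and Corollary \ref{sprindzuk}.
Part (c) is the case $d=1$ of Theorem \ref{main}.

For (b), suppose that an irreducible $R\in\mathbb{Z}[x,y]$ vanishes at
$(\beta,\beta')=(\Delta(\alpha),\Delta(\alpha'))$. Both numbers are
transcendental, so $R$ involves both variables. Let $P\in\mathbb{Z}[y]$
have degree $d\geq1$ and height $H$. The resultant $\rho(x)$ of $R$ and $P$
with respect to $y$ is a nonzero integer polynomial, with degree $O(d)$ and
$\log H(\rho)=O(d+\log H)$. Writing $\rho(\beta)$ as a product over the
roots of $R(\beta,y)$, we get
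$|\rho(\beta)|\leq|P(\beta')|e^{O(d+\log H)}$. Since $\beta$ has finite
transcendence type, so does $\beta'$. This contradicts (a).
\end{proof}

By (c), the distance from $\Delta(\alpha)$ to $p/q$ is never exponentially
small in $q$. In other words, $\Delta(\alpha)$ has irrationality base $1$,
however large that of $\alpha$ may be. Kwon \cite{Kw} proved that $\Delta'$
vanishes at every positive irrational of irrationality base $1$. Hence
$\Delta'(\Delta(\alpha))=0$ for every irrational $\alpha>0$.

\section{Examples}

We begin with some values of the staircase.

\begin{eg}
The numbers $\Delta(\sqrt2)$, $\Delta(\sqrt[3]{2})$ and $\Delta(e)$ have
Sprind\v{z}uk order $1$. For a real $w\geq1$, define
$\alpha_w=[0;a_1,a_2,\ldots]$ by $a_{j+1}=\lceil q_j^{w-1}\rceil$. Then
$\Delta(\alpha_w)$ has order $w$.
\end{eg}

\begin{proof}
The first three arguments have irrationality exponent $2$, by Roth's
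theorem and by Euler's continued fraction for $e$. Also
$\mu(\alpha_w)=w+1$. Now apply Corollary \ref{sprindzuk}.
\end{proof}

\begin{eg}
Let $u$ be a fixed point of a primitive substitution $\psi$ on $\{1,2\}$,
and let $\phi$ be a non-erasing morphism. If $d_\beta(1)$ is not eventually
periodic and has a suffix in common with $\phi(u)$, then Theorem
\ref{twoblock} applies, and $\widetilde w(\beta)=1$.
\end{eg}

\begin{proof}
The word $u$ is linearly recurrent \cite{DHS}, and so are its suffixes,
with the same constant. Given $n$, let $j$ be least such that both words
$U_i=\phi\psi^j(i)$ have length at least $n$. By primitivity their lengths
are $O(n)$. Since $\phi(u)=\phi\psi^j(u)$, we can take for $v$ a suffix of
$u$, with $|U_0|=O(n)$.
\end{proof}

This covers the Komornik--Loreti constant, which is defined by
$1=\sum_{i\geq1}\tau_i\beta^{-i}$, where $\tau_0\tau_1\cdots=0110\cdots$ is
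the Thue--Morse word. Here one variable suffices, and the classical tools
of Mahler's method give a better bound. The series
$$f(z)=\sum_{i\geq0}(-1)^{\tau_i}z^i=\prod_{j\geq0}(1-z^{2^j})$$
is transcendental over $\mathbb{C}(z)$, and $f(z)=(1-z)f(z^2)$. By
Nishioka's zero estimate \cite[Theorem 4.3]{Ni} there is a constant $c_0$
such that
\begin{equation}\label{nishioka}
\ord_{z=0}P(z,f(z))\leq c_0D^2
\end{equation}
for every nonzero $P$ of degree at most $D$ in each variable.

\begin{thm}
Let $\beta$ be the Komornik--Loreti constant. There is an absolute constant
$C$ such that every algebraic $\gamma$ of degree at most $d$ satisfies
$$\log|\beta-\gamma|\geq-Cm(d+m^2)\log3dm,\qquad
m=\max\{1,\log M(\gamma)\}.$$
Consequently, for each $H$ there is $C_H>0$ such that, for all large $d$,
$$\exp(-C_Hd\log^2d)\leq w_d(\beta,H)\leq\exp(-d/C_H).$$
\end{thm}

\begin{proof}
We follow the proof of Proposition \ref{key}. Choose large constants $B_1$,
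$B_2$, $B_3$, in this order. Put $D=\lceil B_1m\rceil$, and let $n=2^k$ be
the least power of $2$ with
$$n\geq B_2(D+d/D)\log3dD.$$
Then $nD^2\leq Cm(d+m^2)\log3dm$. So it suffices to derive a contradiction
from $|\beta-\gamma|<\exp(-B_3nD^2)$. Define $\xi,\eta,\lambda$ as before.

We have $f(\xi)=(2\xi-1)/(1-\xi)$. Hence $W(\xi)f(\xi^n)=V(\xi)$, where
$$V=2x-1,\qquad W=(1-x)\prod_{j<k}(1-x^{2^j}).$$
Here $\deg W=n$, $\|W\|\leq2n$ and $0<2\xi-1\leq W(\xi)\leq1-\xi$. It
follows that $\xi-\frac12\leq|W(\eta)|\leq1$.

The coefficient of $z^h$ in $f^j$ has modulus at most $(h+1)^j$. Siegel's
lemma gives a nonzero $P\in\mathbb{Z}[z,y]$, of degree less than $D$ in
each variable and with $\|P\|\leq D^{3D}$, such that
$E=P(z,f)=\sum e_hz^h$ has order $h_0\geq D^2/3$. By (\ref{nishioka}),
$h_0\leq c_0D^2$. Since $|e_h|\leq D^{3D}(h+1)^D$, the choice of $n$ gives
$$\sum_{i\geq1}|e_{h_0+i}|e^{-\lambda ni}\leq
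\sum_{i\geq1}\bigl(D^{3D}(h_0+2)^De^{-\lambda n}\bigr)^i\leq\frac12.$$
Therefore
$$\tfrac12\exp(-\lambda c_0nD^2)\leq|E(\eta^n)|\leq\exp(-\lambda nD^2/4).$$

The integer polynomial $R=W^DP(x^n,V/W)$ has degree at most $2nD$, and
$\|R\|\leq(2nD^3)^D$. The function $R(x)-W(x)^DE(x^n)$ vanishes at $\xi$. By
Cauchy's estimate, its modulus at $\eta$ is at most $\exp(-B_3nD^2/2)$. So
$0<|R(\eta)|\leq2\exp(-\lambda nD^2/4)$. Liouville's inequality now gives
$$\lambda nD^2/4\leq\log2+2nDm+dD\log(2nD^3).$$
This is false when $B_1$ and $B_2$ are large, and the first assertion is
proved.

The lower bound for $w_d(\beta,H)$ follows from Lemma \ref{roots}, since
$m\leq\log3dH$ for every root. For the upper bound, the $2^{d+1}$
polynomials of degree at most $d$ with coefficients $0$ and $1$ take
distinct values at $\beta$. These values lie in an interval of length
$O(\beta^d)$, and $\beta<2$.
\end{proof}

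Step 1 of Proposition \ref{key} depends on having only two blocks, which
leaves a single unknown series. The dependence on the height is a separate
difficulty.

\medskip
\noindent{\bf Question.} Is $\widetilde w(\beta)=1$ whenever $d_\beta(1)$
is linearly recurrent and not periodic? Is $\mu(\Delta(\alpha))$ finite for
every irrational $\alpha>0$?

\end{document}
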